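\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\sech}{sech}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\less}{\lambda_0^{ess}}

\begin{document}

\title{Optimal volume growth bounds for the essential spectrum of graph Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We find the optimal bound of Brooks type for the bottom of the essential spectrum of a weighted graph, with respect to an arbitrary metric. Each jump of length $t$ contributes its rate times $1-\sech(\kappa t/2)$, where $\kappa$ is an expansion rate that never exceeds the exponential rate of volume growth or decay. The bound is attained for every finitely supported distribution of jump lengths, and on every space with finite balls, $\kappa$ is the smallest exponent for which it holds. We deduce necessary and sufficient conditions on the space for the essential spectrum of every adapted Laplacian to contain zero, or to be nonempty. We also treat volume growth at the critical rate. \\

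\noindent {\it Key words:} Essential spectrum, graph Laplacian, volume growth, adapted metric, expansion. \\
\noindent {\it AMS 2020 Subject Classification:} Primary: 47A10, 31C25, 05C63.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a countably infinite set with positive vertex weights $(\theta_x)_{x\in G}$, which we regard as a measure. It also carries edge weights $\pi_{xy}=\pi_{yx}\geq 0$ with $\pi_{xx}=0$ and $\pi_x:=\sum_y\pi_{xy}<\infty$. The pairs with $\pi_{xy}>0$ are the edges of a graph $\Gamma$, which need not be connected or locally finite. We write $\|\cdot\|$ for the norm of the real Hilbert space $L^2(\theta)$, and set
\begin{equation*}
\E(f,g):=\frac12\sum_{x,y\in G}\pi_{xy}(f(y)-f(x))(g(y)-g(x)).
\end{equation*}
Let $\D_{max}$ be the space of $f\in L^2(\theta)$ with $\E(f,f)<\infty$, normed by $(\|f\|^2+\E(f,f))^{1/2}$. Let $\D_{min}$ be the closure in $\D_{max}$ of the finitely supported functions. We fix a closed subspace $\D(\E)$ with $\D_{min}\subset\D(\E)\subset\D_{max}$. The form $(\E,\D(\E))$ defines a nonnegative self-adjoint operator $-\mathcal{L}_\theta$, which acts by
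\begin{equation*}
(\mathcal{L}_\theta f)(x)=\frac{1}{\theta_x}\sum_{y}\pi_{xy}(f(y)-f(x)).
\end{equation*}
The corresponding random walk jumps from $x$ to $y$ at rate $\pi_{xy}/\theta_x$. We put
\begin{equation*}
A:=\limsup_{x\to\infty}\frac{\pi_x}{\theta_x}\in[0,\infty],
\end{equation*}
where $x\to\infty$ means that $x$ leaves every finite set.

\subsection{Metrics and volume}

We fix a metric $\rho:G\times G\to[0,\infty)$, allowing distinct points to be at distance zero.

\medskip
\noindent{\bf Definition:} We call $\rho$ adapted if $\sum_y\pi_{xy}\rho^2(x,y)\leq\theta_x$ for every $x\in G$.

\medskip
Edge lengths may be unbounded, and adaptedness is assumed only where stated. Fix $x_0\in G$, and write $|x|:=\rho(x_0,x)$, $B_r:=\{x:|x|\leq r\}$ and $V(r):=\theta(B_r)$. The usual rate of volume growth or decay is
\begin{equation*}
\mu:=\begin{cases}
\liminf_{r\to\infty}\frac1r\log V(r)&\text{if }\theta(G)=\infty,\\
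\liminf_{r\to\infty}-\frac1r\log\theta(G\setminus B_r)&\text{if }\theta(G)<\infty.
\end{cases}
\end{equation*}
We will use a smaller exponent. For $U\subset G$, let $U^s:=\{x:\rho(x,U)\leq s\}$.

\medskip
\noindent{\bf Definition:} For $s>0$, let
\begin{equation*}
N(s):=\sup_{K\text{ finite}}\ \inf\left\{\frac{\theta(U^s)}{\theta(U)}:U\text{ finite and nonempty},\ U^s\cap K=\varnothing\right\},
\end{equation*}
with $\inf\varnothing=\infty$. The expansion rate of $(G,\theta,\rho)$ is
\begin{equation*}
\kappa:=\sup_{s>0}\frac1s\log N(s).
\end{equation*}

The function $N$ is nondecreasing and does not depend on $\pi$. We always have $\kappa\leq\mu$ (Lemma~\ref{balls}), and the inequality can be strict even on vertex-transitive graphs (Example 3).

Our one standing assumption concerns the domain.
\begin{itemize}
\item[(H)] If the support of $f\in\D_{max}$ is bounded and has finite measure, then $f\in\D(\E)$.
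\end{itemize}
This is automatic if $\D(\E)=\D_{max}$, or if all balls are finite. It also holds under the hypothesis of \cite{Fo} that infinite connected sets have infinite measure. Indeed, the components of the support of $f$ are then finite. No edge joins two of them, so $f$ is the orthogonal sum in $\D_{max}$ of its restrictions to these components. Example 5 shows that (H) cannot be omitted.

\subsection{Spectra}

Let $\lambda_0$ and $\less$ be the bottoms of the spectrum and the essential spectrum of $-\mathcal{L}_\theta$, with $\less=\infty$ if the latter is empty. Define
\begin{equation*}
\psi(t):=1-\sech t=\frac{(e^t-1)^2}{e^{2t}+1}.
\end{equation*}

Brooks \cite{Br} bounded the bottom of the essential spectrum of a complete manifold of infinite volume by a quarter of the square of its growth rate. Fujiwara \cite{Fu} proved a counterpart for simple random walk and the graph metric. For general weights, Folz obtained two estimates.

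\begin{thm}\label{folz}
(Folz, \cite{Fo}) Let $\Gamma$ be connected and locally finite, and suppose that infinite connected sets have infinite measure. Let $\rho$ be adapted, with bounded edge lengths, and put $\bar\mu:=\limsup_{r\to\infty}\frac1r\log V(r)$. Then $\less\leq\bar\mu^2/8$. If all edge lengths lie in $[m,M]$ with $m>0$, then $\less\leq m^{-2}\psi(M\bar\mu/2)$.
\end{thm}

Independently, Haeseler, Keller and Wojciechowski \cite{HKW} proved $\less\leq\mu^2/8$ in infinite volume, with no bound on edge lengths. For lengths in $[m,1]$ they also obtained the bound $(e^{\mu/2}-1)^2/(m^2e^\mu+1)$. Hua and Lu \cite{HL} treated graphs of finite volume. Shiozawa then weakened adaptedness. His theorem, like that of \cite{HKW}, concerns regular Dirichlet forms. On graphs, and in our normalization, it gives the following.

\begin{thm}\label{shiozawa}
(Shiozawa, \cite{Sh}) Let $\D(\E)=\D_{min}$, and suppose that balls are finite, that $\mu<\infty$, and that $\theta(G)=\infty$ or $\E$ is recurrent. Divide the edges into two classes, called short and long. Suppose that for every $x$,
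\begin{equation*}
\frac1{\theta_x}\sum_{\{x,y\}\text{ short}}\pi_{xy}\rho^2(x,y)\leq M_1,\qquad
\frac1{\theta_x}\sum_{\{x,y\}\text{ long}}\pi_{xy}\leq M_2.
\end{equation*}
Then $\less\leq\frac18\mu^2M_1+M_2$.
\end{thm}

Each of these estimates combines an exponent with some information about jump lengths. We determine the best choice of both. For $\beta\geq0$, let
\begin{equation*}
\Psi_x(\beta):=\frac1{\theta_x}\sum_y\pi_{xy}\,\psi\left(\frac{\beta\rho(x,y)}2\right),\qquad
\Psi(\beta):=\limsup_{x\to\infty}\Psi_x(\beta).
\end{equation*}

\begin{thm}\label{main}
Let $\rho$ be any metric with $\kappa<\infty$. Then
\begin{equation*}
\less\leq\Psi(\beta)
\end{equation*}
for every $\beta>\kappa$. If $\kappa>0$, this also holds for $\beta=\kappa$.
\end{thm}

Since $\kappa\leq\mu$ and $\psi(t)\leq\min(t^2/2,1)$, this contains Theorem~\ref{shiozawa}. For adapted metrics it yields a single estimate that improves both parts of Theorem~\ref{folz}. Put
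\begin{equation*}
I(a,\beta):=a\left(1-\sech\frac{\beta}{2\sqrt a}\right)\quad(0<a<\infty),\qquad I(0,\beta):=0,\qquad I(\infty,\beta):=\frac{\beta^2}8.
\end{equation*}

\begin{cor}\label{adapted}
If $\rho$ is adapted and $\kappa<\infty$, then
\begin{equation*}
\less\leq I(A,\kappa)\leq\frac{\kappa^2}{8}.
\end{equation*}
The second inequality is strict when $\kappa>0$ and $A<\infty$.
\end{cor}

If edge lengths are at least $m$, then $A\leq m^{-2}$, so $\less\leq m^{-2}\psi(m\kappa/2)$. Thus the longest edge length in Theorem~\ref{folz} can be replaced by the shortest. This also improves the bound of \cite{HKW} for lengths in $[m,1]$, which is derived there as a majorant of $m^{-2}\psi(m\mu/2)$.

The next theorem shows that neither the function $\psi$ nor the exponent $\kappa$ can be improved. Part (b) applies to each individual space.

\begin{thm}\label{optimal}
(a) Let $\beta>0$, let $t_1,\dots,t_k>0$ be distinct, and let $w_1,\dots,w_k>0$. There is a connected, locally finite weighted graph, with a metric having finite balls, on which every vertex makes jumps of length $t_i$ at total rate $w_i$ and no other jumps, and
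\begin{equation*}
\kappa=\mu=\beta,\qquad \less=\sum_{i=1}^kw_i\psi(\beta t_i/2)=\Psi(\kappa).
\end{equation*}
Moreover, $\less=I(A,\kappa)$ is attained by an adapted metric for every $A\in(0,\infty]$ and $\kappa\in(0,\infty)$.

(b) Let $(G,\theta,\rho)$ be any space with finite balls, and let $0\leq\beta<\kappa$. There are locally finite edge weights, with bounded edge lengths, for which $\rho$ is adapted and
\begin{equation*}
\less>I(A,\beta)\geq\Psi(\beta).
\end{equation*}
\end{thm}

Folz deduced from Theorem~\ref{folz} that $\bar\mu=0$ implies $\less=0$, and that $\bar\mu<\infty$ implies that the essential spectrum is nonempty. Both implications can now be made into equivalences.

\begin{thm}\label{twosided}
Let $(G,\theta,\rho)$ have finite balls, and let $\Pi$ be the set of all edge weights for which $\rho$ is adapted. Put $r_*:=\inf\{s>0:N(s)>4\}\in[0,\infty]$. Then
\begin{equation}\label{two}
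\frac1{5r_*^2}\leq\sup_{\pi\in\Pi}\less\leq\frac4{r_*^2}.
\end{equation}
Furthermore:
\begin{itemize}
\item[(i)] $\less=0$ for every $\pi\in\Pi$ if and only if $\kappa=0$.
\item[(ii)] The essential spectrum is nonempty for every $\pi\in\Pi$ if and only if $N(s)<\infty$ for some $s>0$.
\end{itemize}
\end{thm}

We do not claim that the constants in \eqref{two} are optimal. It is essential that the edge weights vary: Example 4 is a graph with $\less=0$ on which every adapted metric has $\kappa>0$.

Our last result detects subexponential corrections to the volume growth.

\begin{thm}\label{critical}
Let $\rho$ be adapted and $\theta(G)=\infty$. Let $\beta,\lambda>0$ satisfy $\Psi_x(\beta)\leq\lambda$ for all but finitely many $x$; one may always take $\lambda=\beta^2/8$. If the spectral projection of $-\mathcal{L}_\theta$ for $[0,\lambda)$ has finite rank, then
\begin{equation*}
\liminf_{r\to\infty}e^{-\beta r}V(r)>0.
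\end{equation*}
\end{thm}

So if $V(r)=o(e^{\beta r})$ along some sequence, then either $\less<\lambda$ or there are infinitely many eigenvalues below $\lambda$. Examples 1 and 2 show that $o$ cannot be replaced by $O$. Volume bounds of this kind are due to Li and Wang \cite{LW} on manifolds and to Hua and Lu \cite{HL} on graphs. The exponent in \cite{HL} is sharp for the normalized Laplacian with the graph metric. For an adapted metric with edge lengths at most $M$ it is $\frac2M\log(1+M\sqrt{2\lambda})$, whereas Theorem~\ref{critical} gives the sharp value $\sqrt{8\lambda}$.

Several ingredients come from earlier work. The function $\psi$ appears in \cite{Fu}, and test functions of the form $e^h-1$ are used in \cite{HKW,Sh}. For symmetric random walks on groups, Corollary~\ref{adapted} with $\mu$ in place of $\kappa$ was proved through entropy by Gou\"ezel, Math\'eus and Maucourant \cite{GMM}. The link between spectral gaps and the growth of neighbourhoods goes back to \cite{AM,GM}. Converting expansion into a flow is a standard device in the study of nonamenability \cite{BS,BW}. On finite graphs, the best spectral gap over all edge weights is compared with vertex expansion in \cite{KLT,OZ}.

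Section 2 contains the upper bounds, namely Theorems~\ref{main} and~\ref{critical} and Corollary~\ref{adapted}. Section 3 constructs the weights needed for Theorems~\ref{optimal}(b) and~\ref{twosided}. The examples in Section 4 prove Theorem~\ref{optimal}(a) and mark the limits of the results.

\section{Proofs}

We use three standard facts from spectral theory. The first is Proposition 2.1 of \cite{HKW}, and the others follow from the min-max principle.
\begin{itemize}
\item[(S1)] If unit vectors $f_j\in\D(\E)$ tend weakly to $0$ in $L^2(\theta)$, then $\less\leq\liminf_j\E(f_j,f_j)$.
\item[(S2)] If $\E(f,f)\geq c\|f\|^2$ on a subspace of finite codimension in $\D(\E)$, then $\less\geq c$.
\item[(S3)] If $\E(f,f)-\lambda\|f\|^2$ is negative definite on a $k$-dimensional subspace of $\D(\E)$, then the spectral projection for $[0,\lambda)$ has rank at least $k$.
\end{itemize}

We first compare $\kappa$ with the growth of balls.

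\begin{lem}\label{balls}
We have $\kappa\leq\mu$. If $\theta(G)=\infty$ and all balls have finite measure, then for every $s>0$,
\begin{equation}\label{ratio}
N(s)\leq\liminf_{r\to\infty}\frac{V(r+s)}{V(r)}.
\end{equation}
\end{lem}
\begin{proof}
Fix $s>0$ and a finite set $K$, and choose $R$ with $K\subset B_R$.

{\it Case 1:} $\theta(G)=\infty$. We may assume that all balls have finite measure, since otherwise $\mu=\infty$. Every finite $U\subset B_r\setminus B_{R+s}$ satisfies $U^s\subset B_{r+s}\setminus K$. Letting $U$ increase to $B_r\setminus B_{R+s}$, we see that for large $r$ the infimum in the definition of $N(s)$ is at most
\begin{equation*}
\frac{V(r+s)}{V(r)-V(R+s)}.
\end{equation*}
Since $V(r)\to\infty$, this proves \eqref{ratio}. If $0<q<N(s)$, then $V(r+s)\geq qV(r)$ for all large $r$, and hence $\mu\geq s^{-1}\log q$.

{\it Case 2:} $\theta(G)<\infty$. We may assume that $W(r):=\theta(G\setminus B_r)$ is always positive, since otherwise $\mu=\infty$. For $r\geq R$, every finite $U\subset G\setminus B_{r+s}$ satisfies $U^s\subset G\setminus B_r$. As before, we obtain $N(s)\leq\liminf_rW(r)/W(r+s)$. If $0<q<N(s)$, then $W(r+s)\leq W(r)/q$ for all large $r$, and again $\mu\geq s^{-1}\log q$.
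\end{proof}

The function $\psi$ is even, is strictly increasing on $[0,\infty)$, and satisfies
\begin{equation}\label{identity}
(e^a-e^b)^2=\psi(a-b)(e^{2a}+e^{2b}).
\end{equation}
Let $\phi(u):=\psi(\sqrt u)$. Then $\phi'(t^2)=\frac12\sech t\cdot\frac{\tanh t}{t}$, which is a product of positive decreasing functions of $t>0$. Hence $\phi$ is strictly concave on $[0,\infty)$, with $\phi(0)=0$ and $\phi'(0)=\frac12$. In particular,
\begin{equation}\label{psibounds}
\psi(t)\leq\frac{t^2}{2},\qquad\psi(ct)\leq c^2\psi(t)\quad\text{for }c\geq1.
\end{equation}

\begin{lem}\label{energy}
Let $h:G\to[0,\infty)$, and put $S:=\{h>0\}$ and $f:=e^h-1$. Then
\begin{equation*}
\E(f,f)\leq\sum_{x\in S}c_x(e^{2h(x)}+1)\theta_x,\qquad\text{where }
c_x:=\frac1{\theta_x}\sum_y\pi_{xy}\psi(h(x)-h(y)).
\end{equation*}
If $h$ is $\frac\beta2$-Lipschitz, then $c_x\leq\Psi_x(\beta)$.
\end{lem}
\begin{proof}
Let $g:=(e^{2h}+1){\bf 1}_S$. If at least one of $x,y$ lies in $S$, then $e^{2h(x)}+e^{2h(y)}\leq g(x)+g(y)$. If neither does, then $f(x)=f(y)$. By \eqref{identity}, in both cases
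\begin{equation*}
(f(x)-f(y))^2\leq\psi(h(x)-h(y))(g(x)+g(y)).
\end{equation*}
Multiply by $\frac12\pi_{xy}$, sum, and use the symmetry of $\pi$. The last assertion follows from the monotonicity of $\psi$.
\end{proof}

The next estimate uses the expansion at one scale only.

\begin{lem}\label{scale}
If $\beta,s>0$ and $N(s)<\infty$, then
\begin{equation*}
\less\leq\Psi(\beta)\left(1+\frac{\sqrt{2N(s)}}{e^{\beta s/2}-1}\right)^2.
\end{equation*}
\end{lem}
\begin{proof}
We may assume $\Psi(\beta)<\infty$. Take finite sets $K_j$ increasing to $G$ such that the numbers $p_j:=\sup_{x\notin K_j}\Psi_x(\beta)$ are finite. They decrease to $\Psi(\beta)$. Choose finite nonempty sets $U_j$ with
\begin{equation*}
U_j^s\cap K_j=\varnothing,\qquad\theta(U_j^s)\leq(N(s)+1/j)\theta(U_j).
\end{equation*}
Put $h_j:=\frac\beta2(s-\rho(\cdot,U_j))_+$ and $f_j:=e^{h_j}-1$. The support $S_j$ of $f_j$ lies in $U_j^s$, so it is bounded and has finite measure. Since $e^{2h_j}+1\leq(f_j+\sqrt2)^2$, Lemma~\ref{energy} and the triangle inequality give
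\begin{equation*}
\E(f_j,f_j)\leq p_j\|f_j+\sqrt2\,{\bf 1}_{S_j}\|^2\leq p_j\left(\|f_j\|+\sqrt{2\theta(U_j^s)}\right)^2.
\end{equation*}
In particular, $f_j\in\D(\E)$ by (H). Also $\|f_j\|\geq(e^{\beta s/2}-1)\sqrt{\theta(U_j)}$, and therefore
\begin{equation*}
\frac{\E(f_j,f_j)}{\|f_j\|^2}\leq p_j\left(1+\frac{\sqrt{2(N(s)+1/j)}}{e^{\beta s/2}-1}\right)^2.
\end{equation*}
The unit vectors $f_j/\|f_j\|$ vanish on $K_j$, so they tend weakly to $0$. Now apply (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\beta>\kappa$. Insert $N(s)\leq e^{\kappa s}$ in Lemma~\ref{scale} and let $s\to\infty$. This gives $\less\leq\Psi(\beta)$. If $\kappa>0$, then $\Psi(\beta)\leq(\beta/\kappa)^2\Psi(\kappa)$ by \eqref{psibounds}, and we may let $\beta\downarrow\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{adapted}]
We have $I(a,\beta)=a\phi(\beta^2/(4a))$. By the properties of $\phi$, the function $I(\cdot,\beta)$ is continuous on $[0,\infty]$, and it is strictly increasing when $\beta>0$. If $\pi_x>0$, Jensen's inequality for the probabilities $\pi_{xy}/\pi_x$ and adaptedness give
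\begin{equation*}
\Psi_x(\beta)\leq\frac{\pi_x}{\theta_x}\,\phi\left(\frac{\beta^2}{4\pi_x}\sum_y\pi_{xy}\rho^2(x,y)\right)\leq I\left(\frac{\pi_x}{\theta_x},\beta\right).
\end{equation*}
If $\pi_x=0$, then $\Psi_x(\beta)=0$. Hence
\begin{equation}\label{jensen}
\Psi(\beta)\leq I(A,\beta)\leq\frac{\beta^2}8.
\end{equation}
Apply Theorem~\ref{main} and let $\beta\downarrow\kappa$.
\end{proof}

At the critical exponent, Lemma~\ref{scale} loses too much. We recover the loss by proving uniform growth at a slightly smaller exponent, and by using a test function that is constant on a large ball.

\begin{proof}[Proof of Theorem~\ref{critical}]
Suppose, for a contradiction, that $\liminf_re^{-\beta r}V(r)=0$. Then all balls have finite measure. The hypothesis on the spectral projection gives $\less\geq\lambda$. Put $\tau:=\sqrt{2/\lambda}$. By adaptedness,
\begin{equation}\label{tail}
\frac1{\theta_x}\sum_{y:\rho(x,y)>\tau}\pi_{xy}\leq\frac\lambda2\qquad\text{for all }x\in G.
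\end{equation}

{\it Step 1: uniform growth.} Let $\beta':=3\beta/4$. The ratio $\psi(\beta't/2)/\psi(\beta t/2)$ is continuous and less than $1$ for $t>0$, and it tends to $9/16$ as $t\downarrow0$. So its supremum $q$ over $(0,\tau]$ is less than $1$. Since $\psi\leq1$, for all $t\geq0$ we have
\begin{equation*}
\psi(\beta't/2)\leq q\,\psi(\beta t/2)+(1-q){\bf 1}_{\{t>\tau\}}.
\end{equation*}
By \eqref{tail}, $\Psi(\beta')\leq q\lambda+(1-q)\lambda/2<\less$. Theorem~\ref{main} therefore forces $\kappa\geq\beta'$.

Let $\gamma:=2\beta/3$, and choose $s$ with $N(s)>e^{\gamma s}$. By \eqref{ratio}, there is $r_0$ such that $V(r+s)\geq e^{\gamma s}V(r)$ for $r\geq r_0$. Iterating, and using the monotonicity of $V$, we get
\begin{equation*}
V(u)\leq e^{\gamma(s+r_0)}e^{-\gamma(r-u)}V(r)\qquad\text{for }0\leq u\leq r.
\end{equation*}
Since $\gamma>\beta/2$, there is a constant $C$ such that for all $r$,
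\begin{equation}\label{halfsum}
\sum_{x\in B_r}e^{\beta(r-|x|)/2}\theta_x\leq\sum_{k=0}^{\lfloor r\rfloor}e^{\beta(k+1)/2}V(r-k)\leq CV(r).
\end{equation}

{\it Step 2: test functions.} Write $Q(f,g):=\E(f,g)-\lambda\langle f,g\rangle$. Let $t>\tau$ be so large that $\Psi_x(\beta)\leq\lambda$ outside $B_{t-\tau}$. For $r>t$, set
\begin{equation*}
h(x):=\frac\beta2\big(r-\max(|x|,t)\big)_+,\qquad f:=e^h-1.
\end{equation*}
In the notation of Lemma~\ref{energy}, we have $c_x\leq\lambda$ outside $B_{t-\tau}$. If $x\in B_{t-\tau}$, then $h(y)=h(x)$ whenever $\rho(x,y)\leq\tau$, so $c_x\leq\lambda/2$ by \eqref{tail}. Thus $f\in\D(\E)$ by (H). Using $e^{2h}+1-f^2=2e^h$ and then \eqref{halfsum}, we obtain
\begin{align*}
Q(f,f)&\leq\sum_{x\in S}\left(2\lambda e^{h(x)}-(\lambda-c_x)(e^{2h(x)}+1)\right)\theta_x\\
&\leq2\lambda CV(r)-\frac\lambda2e^{\beta(r-t)}V(t-\tau).
\end{align*}
By our assumption, we can choose $r=r(t)>t$ with $2\lambda Ce^{-\beta(r-t)}V(r)\leq1$. Put $u_t:=e^{-\beta(r-t)/2}f$. Then $0\leq u_t\leq1$, the function $u_t$ is $\frac\beta2$-Lipschitz, and
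\begin{equation*}
Q(u_t,u_t)\leq1-\frac\lambda2V(t-\tau)\longrightarrow-\infty\qquad\text{as }t\to\infty.
\end{equation*}

{\it Step 3: cross terms.} Only edges meeting $B_{r(t)}$ contribute to $\E(u_t,u_{t'})$. The Lipschitz bounds and adaptedness therefore give
\begin{equation*}
|Q(u_t,u_{t'})|\leq\left(\frac{\beta^2}4+\lambda\right)V(r(t)),
\end{equation*}
uniformly in $t'$. Suppose that the matrix $(Q(u_{t_i},u_{t_j}))_{i,j\leq k}$ is negative definite, and adjoin a further function $u_t$. As $t\to\infty$, the new off-diagonal entries stay bounded, while the new diagonal entry tends to $-\infty$. The enlarged matrix is thus negative definite for large $t$. By induction, $Q$ is negative definite on subspaces of every finite dimension. By (S3), this contradicts the hypothesis.
\end{proof}

\section{Converses and discreteness of the spectrum}

All lower bounds in this section come from the following inequality.

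\begin{lem}\label{flow}
Let $n>1$ and $X\subset G$. Suppose that $F:G\times G\to[0,\infty)$ satisfies
\begin{equation}\label{flowcond}
\sum_yF(x,y)=n\theta_x\quad(x\in X),\qquad\sum_xF(x,y)\leq\theta_y\quad(y\in G).
\end{equation}
Then for every $f\in L^2(\theta)$ vanishing outside $X$,
\begin{equation*}
\frac1{n+1}\sum_{x,y}F(x,y)(f(x)-f(y))^2\geq\psi\left(\tfrac12\log n\right)\|f\|^2.
\end{equation*}
\end{lem}
\begin{proof}
For real $u,v$, the inequality $(n^{-1/4}u-n^{1/4}v)^2\geq0$ is equivalent to
\begin{equation*}
(u-v)^2\geq(1-n^{-1/2})u^2-(n^{1/2}-1)v^2.
\end{equation*}
Take $u=f(x)$ and $v=f(y)$, and sum against $F$. By \eqref{flowcond}, the double sum in the lemma is at least
\begin{equation*}
\big((n-\sqrt n)-(\sqrt n-1)\big)\|f\|^2=(\sqrt n-1)^2\|f\|^2.
\end{equation*}
Finally, $\psi(\frac12\log n)=(\sqrt n-1)^2/(n+1)$.
\end{proof}

To find $F$, we use the weighted form of Hall's theorem \cite{Ga}. Consider a finite bipartite graph with nonnegative supplies $a_x$ on one side and nonnegative capacities $b_y$ on the other. Suppose that the total supply of each set is at most the total capacity of its neighbours. Then there is a nonnegative function on the edges whose sum at each $x$ equals $a_x$ and whose sum at each $y$ is at most $b_y$.

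\begin{lem}\label{construct}
Suppose that balls are finite. Let $L>0$ and $1<n<N(L)$, and let $K_0$ be finite. There are locally finite edge weights $\pi$ such that:
\begin{itemize}
\item[(i)] $\pi_{xy}=0$ if $\rho(x,y)>L$ or $x\in K_0$;
\item[(ii)] $\pi_x\leq\theta_x$ for every $x$;
\item[(iii)] $\E(f,f)\geq\psi(\frac12\log n)\|f\|^2$ for all $f\in L^2(\theta)$ that vanish on a certain finite set.
\end{itemize}
\end{lem}
\begin{proof}
The infimum in the definition of $N(L)$ increases with $K$. So there is a finite $K\supset K_0$ such that $\theta(U^L)\geq n\theta(U)$ for every finite subset $U$ of $X:=G\setminus K^L$. Note that $K^L$ is finite.

Let $X_j$ be finite sets increasing to $X$. Join $x\in X_j$ to $y\in X_j^L$ when $\rho(x,y)\leq L$, and apply Hall's theorem with supplies $n\theta_x$ and capacities $\theta_y$. We obtain functions $F_j$, extended by zero, that satisfy \eqref{flowcond} with $X_j$ in place of $X$. Since $F_j(x,y)\leq\theta_y$, a subsequence converges pointwise to some $F$. The first condition in \eqref{flowcond} passes to the limit because balls are finite, and the second by Fatou's lemma.

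If $F(x,y)>0$, then $x\in X$ and $\rho(x,y)\leq L$, so neither $x$ nor $y$ lies in $K$. Define
\begin{equation*}
\pi_{xy}:=\frac{F(x,y)+F(y,x)}{n+1}\qquad(x\neq y).
\end{equation*}
Then (i) and (ii) hold, and (i) implies local finiteness. Lemma~\ref{flow} gives (iii), with the finite set $K^L$.
\end{proof}

By (i) and (ii), $\rho$ is adapted for the rescaled weights $L^{-2}\pi$. By (ii), (iii) and (S2), these weights satisfy
\begin{equation}\label{lower}
A\leq L^{-2},\qquad\less\geq L^{-2}\psi\left(\tfrac12\log n\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{optimal}(b)]
Since $\beta<\kappa$, there are $L$ and $n$ with $e^{\beta L}<n<N(L)$. By \eqref{lower} and \eqref{jensen}, the rescaled weights satisfy
\begin{equation*}
\less>L^{-2}\psi(\beta L/2)=I(L^{-2},\beta)\geq I(A,\beta)\geq\Psi(\beta).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosided}]
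Let $\pi\in\Pi$. Insert $\Psi(\beta)\leq\beta^2/8$ in Lemma~\ref{scale} and let $\beta\downarrow0$. This gives
\begin{equation}\label{onescale}
\less\leq\frac{N(s)}{s^2}\qquad\text{for every }s>0.
\end{equation}
Taking $s<r_*$ proves the upper bound in \eqref{two}. For $L>r_*$, we may use \eqref{lower} with $n=4$. Since $\psi(\log2)=\frac15$, this proves the lower bound.

Statement (i) follows from Corollary~\ref{adapted} and from Theorem~\ref{optimal}(b) with $\beta=0$.

In (ii), sufficiency follows from \eqref{onescale}. For necessity, suppose that $N(s)=\infty$ for all $s$. Take finite sets $K_k$ increasing to $G$. Let $\pi^{(k)}$ be given by Lemma~\ref{construct} with $L=2^{-k}$, $n=4$ and $K_0=K_k$, and put
\begin{equation*}
\pi:=\sum_{k\geq1}2^k\pi^{(k)}.
\end{equation*}
Each vertex meets edges of only finitely many $\pi^{(k)}$, so $\pi$ is locally finite. Moreover,
\begin{equation*}
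\sum_y\pi_{xy}\rho^2(x,y)\leq\sum_{k\geq1}2^k4^{-k}\theta_x=\theta_x,
\end{equation*}
so $\pi\in\Pi$. Since $\pi\geq2^k\pi^{(k)}$, Lemma~\ref{construct}(iii) and (S2) give $\less\geq2^k/5$ for every $k$. The essential spectrum is therefore empty.
\end{proof}

\noindent{\bf Remark:} These graphs can be made connected. Add the edges of any connected, locally finite graph on $G$, with sufficiently small and rapidly decaying weights. This leaves $A$ and $\Psi$ unchanged and preserves the lower bounds on $\E$. Multiplying all weights by a constant arbitrarily close to $1$ then restores adaptedness. Edge lengths remain bounded if those of the added graph are bounded.

\section{Examples}

\noindent{\bf 1.} Equality for prescribed jump lengths. Let $\beta$, $t_i$ and $w_i$ be as in Theorem~\ref{optimal}(a), and put $q_i:=e^{\beta t_i}$. On $G=\mathbb{Z}^k$, with standard basis $e_1,\dots,e_k$ and $x_0=0$, define
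\begin{equation*}
\rho(x,y):=\sum_it_i|x_i-y_i|,\qquad\theta_x:=\prod_iq_i^{x_i},\qquad\pi_{x,x+e_i}:=\frac{w_i\,\theta_{x+e_i}}{1+q_i}.
\end{equation*}
There are no other edges. The jumps from $x$ to $x+e_i$ and to $x-e_i$ have rates $w_iq_i/(1+q_i)$ and $w_i/(1+q_i)$, which sum to $w_i$. Also
\begin{equation*}
e^{\beta(r-t_1)}\leq V(r)\leq e^{\beta r}\prod_i(1+2r/t_i),
\end{equation*}
so $\kappa\leq\mu=\beta$.

For each $i$, apply Lemma~\ref{flow} with $X=G$, $n=q_i$ and $F(x,x+e_i)=\theta_{x+e_i}$. Multiplying by $w_i$ and summing gives
\begin{equation*}
\less\geq\lambda_0\geq\sum_iw_i\psi(\beta t_i/2)=\Psi(\beta).
\end{equation*}
Here $\Psi$ is continuous and strictly increasing, so Theorem~\ref{main} forces $\kappa=\beta$ and $\lambda_0=\less=\Psi(\beta)$. The same computation applies to the orthant $\mathbb{Z}_+^k$, where the jump rates are smaller on the boundary and infinite sets have infinite measure.

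Now take $k=1$, $w_1=a$ and $t_1=a^{-1/2}$. Then $\rho$ is adapted, $A=a$, and $\less=I(A,\kappa)$. This proves Theorem~\ref{optimal}(a) except when $A=\infty$. In this case $V(r)\asymp e^{\beta r}$ and there is no spectrum below $\Psi(\beta)$, so Theorem~\ref{critical} is sharp.

\medskip
\noindent{\bf 2.} Equality for an unbounded operator. On $\mathbb{Z}_+=\{0,1,\dots\}$, let $\theta\equiv1$ and $\pi_{n,n+1}:=(n+1)^2$, and take $\D(\E)=\D_{min}$. Folz \cite{Fo} showed that $\frac19\leq\less\leq\frac14$ for this chain. The path metric with $\rho(n,n+1):=1/(\sqrt2(n+1))$ is adapted, with $A=\infty$ and $V(r)\asymp e^{\sqrt2r}$.

For finitely supported $f$, summation by parts and the Cauchy--Schwarz inequality give Hardy's inequality:
\begin{equation*}
\|f\|^2=\sum_{n\geq0}(n+1)\big(f(n)^2-f(n+1)^2\big)\leq2\,\E(f,f)^{1/2}\|f\|.
\end{equation*}
Hence $\frac14\leq\lambda_0\leq\less\leq\kappa^2/8\leq\mu^2/8=\frac14$, and equality holds throughout. Multiplying $\pi$ by $c$ and $\rho$ by $c^{-1/2}$ produces every positive value of $\kappa$. This completes the proof of Theorem~\ref{optimal}(a).

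\medskip
\noindent{\bf 3.} The expansion rate can be smaller than the growth rate. Let $H$ be a nonbipartite Cayley graph of the lamplighter group, which is amenable and has exponential growth rate $\omega>0$. With unit edge weights, $\theta_x=\pi_x$ and the graph metric, translates of F{\o}lner sets show that $\kappa=0$. Corollary~\ref{adapted} then gives the correct value $\less=0$, although $\mu=\omega$.

For an example with $\less>0$, let $T$ be the $3$-regular tree. On $T\times H$, join two vertices when both coordinates are adjacent. Use unit edge weights, $\theta_x=\pi_x$, and the maximum of the two graph metrics. This metric is adapted and $A=1$. Balls about every centre grow at rate $\log2+\omega$.

On the other hand, take products of large balls in $T$ with F{\o}lner sets in $H$, and translate them away from a given finite set. These sets show that $N(s)\leq2^s$, so $\kappa\leq\log2$. Corollary~\ref{adapted} gives
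\begin{equation*}
\less\leq\psi\left(\tfrac12\log2\right)=1-\frac{2\sqrt2}3.
\end{equation*}
This is the exact value, because the transition operator is the tensor product of those of $T$ and $H$, and that of $T$ has norm $2\sqrt2/3$. The same formula with the growth rate of balls in place of $\kappa$ gives a strictly larger number.

\medskip
\noindent{\bf 4.} There is no converse for a single weighted graph. Start with the path $\mathbb{Z}_+$ with unit edge weights, and let $T$ be a $3$-regular tree whose vertex set is also $\mathbb{Z}_+$. For each edge $e=\{u,v\}$ of $T$, add a vertex $z_e$, joined to both $u$ and $v$ with weight $\varepsilon_e>0$, where $\sum_e\varepsilon_e\leq1$. Take $\theta_x=\pi_x$. Each integer then has measure between $1$ and $3$, and the new vertices have total measure at most $2$. The indicator of $\{n,\dots,2n\}$ has energy at most $4$ and squared norm at least $n$, so $\less=0$ by (S1).

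Let $\rho$ be any adapted metric. Adaptedness at $z_e$ gives $\rho^2(z_e,u)+\rho^2(z_e,v)\leq2$, so the points $z_e,u,v$ are within distance $2$ of one another. Given a finite nonempty set $U$, let $Y$ consist of the integers in $U$ and the endpoints of those $e$ with $z_e\in U$. Then $\theta(U)\leq3|Y|+2\leq5|Y|$.

The set $U^{2k+2}$ contains the $k$-neighbourhood of $Y$ in $T$. This neighbourhood has at least $2^k|Y|$ points, as one sees by orienting $T$ away from an end and counting descendants. Hence $N(2k+2)\geq2^k/5$ for all $k$, and $\kappa\geq\frac12\log2$.

\medskip
\noindent{\bf 5.} Condition (H) cannot be omitted. On the comb $\mathbb{Z}_+^2$, set
\begin{equation*}
\theta_{(n,k)}:=2^{-k},\qquad\pi_{(n,0),(n+1,0)}:=1,\qquad\pi_{(n,k),(n,k+1)}:=2^k.
\end{equation*}
Give the first kind of edge length $\frac12$ and the second kind length $2^{-k-1}$. The resulting path metric is adapted. Each tooth has measure $2$, so $V$ grows linearly and $\kappa=0$.

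If $f$ has finite support, the Cauchy--Schwarz inequality bounds $f(n,k)^2$ by twice the energy of $f$ on the $n$th tooth. Summing gives $\|f\|^2\leq4\E(f,f)$. Thus $\less\geq\frac14$ for the domain $\D_{min}$, whereas Corollary~\ref{adapted} gives $\less=0$ for $\D_{max}$.

\end{document}
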